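\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pp}{pp}

\title{Complete integrability and hidden integrals of Hamiltonian systems on the Hardy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Konyaev and Topalov found Hamiltonians on the Hardy space with infinitely many integrals in
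involution. We embed them in a class attached to general separation relations and prove that
every system in this class is completely integrable on an open dense set, where explicit local
canonical coordinates linearize all the flows. The known integrals do not suffice for this.
We determine exactly where they are independent and where they are complete, and we obtain the
missing ones from a Wiener--Hopf factorization. For the kinetic energy of Konyaev and Topalov
we also find all compatible potentials and show that the linearization cannot be global.
\end{abstract}

\section{Introduction}
In this paper we prove the complete integrability of the Hamiltonian systems on the Hardy space
introduced by Konyaev and Topalov \cite{KT1}, and of a much larger class that contains them.
The main result of \cite{KT1} is an infinite family of integrals in involution. This leaves open
whether the integrals are independent and whether there are enough of them to integrate the system.
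We decide both questions at every point of the phase space. The family turns out to be incomplete
on open sets, and we construct the integrals that it misses.

Let $\D$ be the unit disk, $\Sb$ the unit circle, and $\HH^1$ the Banach algebra of functions
$h=\sum_{k\in\mathbb{Z}}h_kz^k$ on $\Sb$ with $\sum(1+k^2)|h_k|^2<\infty$. Denote by $\HH_+$ and
$\HH_-$ the closed subalgebras spanned by the powers $z^k$ with $k\ge0$ and $k<0$ respectively, by
$P_\pm$ the corresponding projections, and set $\res h:=h_{-1}$. The phase space is
$\HH_+\times\HH_-=\{(W,\phi)\}$ with the weak symplectic form
\[
\omega:=\res(d\phi\wedge dW).
\]
The Hamiltonian vector field of a function $\FF$, when it exists, is defined by
$d\FF=\omega(\cdot,X_\FF)$, and $\{\FF,\GG\}:=d\GG(X_\FF)$. The variables of \cite{KT1} are
$w=zW$ and $p(z)=\phi(1/z)$. Throughout we write
\[
W\phi=u+r,\qquad u\in\HH_+,\quad r\in\HH_-.
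\]
For $f\in\HH^1$ and $W$ without zeros on $\Sb$, Theorem 2 of \cite{KT1} states that the functions
$H_f$ and $J_k^f$, $k\ge1$, given by
\begin{equation}\label{eq:KT}
H_f=\res\Big(W\phi^2+\frac{f}{z^2W}\Big),\qquad
\sum_{k\ge1}J^f_kz^{k-1}=u^2-WP_+\Big(W\phi^2+\frac{f}{z^2W}\Big),
\end{equation}
are in involution. For $f=0$ these are the kinetic energy $H_0$ and its integrals $I_k:=J^0_k$.

\medskip

\noindent{\em The class of Hamiltonians.}
Fix an open set $\Omega\subseteq\D$, a holomorphic function $\Phi_+(z,y)$ on $\Omega\times\C$, and a
series $\Phi_-(z,y)=\sum_{j\ge0}a_j(z)y^j$ with $a_j\in\HH^1$ and $\|a_j\|^{1/j}\to0$. We assume that
$\partial_y\Phi_-\not\equiv0$ and that $\partial_y\Phi_+$ does not vanish identically on any component of
$\Omega\times\C$. Let $\MM$ be the open set of those $(W,\phi)$ for which all zeros of $W$ in
$\overline{\D}$ lie in $\Omega$. If $h$ is holomorphic near these zeros, $\pp(h/W)\in\HH_-$ denotes the
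sum of the principal parts of $h/W$ at them. Writing $\Phi_\pm(h)$ for $\Phi_\pm(z,h(z))$, we define on $\MM$
\begin{equation}\label{eq:def}
s:=\pp\big(\Phi_+(u)/W\big)-P_-\big(\Phi_-(r)/W\big),\qquad H:=\res s,\qquad K:=\Phi_-(r)+Ws.
\end{equation}
We will see that $K=\sum_{k\ge1}K_kz^{k-1}$ belongs to $\HH_+$.

\begin{Theorem}\label{th:involutivity}
The momentum map $K:\MM\to\HH_+$ is analytic. The functions $H$ and $K_k$, $k\ge1$, have analytic
Hamiltonian vector fields $\MM\to\HH_+\times\HH_-$ and are in involution.
\end{Theorem}

\noindent We call the system {\em natural} if
\begin{equation}\label{eq:natural}
\Omega=\D,\qquad \Phi_+=y^2+G(z),\qquad \Phi_-=y^2-F(z),
\end{equation}
where $G$ is holomorphic in $\D$ and $F\in\HH_-$. When $G\in\HH_+$ and $F+G=f/z^2$, we have $H=H_f$
and $K_k=J^f_k+f_{k+1}$ (Example \ref{ex:natural}). Thus all the results below apply to \eqref{eq:KT}.

\medskip

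\noindent{\em Complete integrability.}
The functions
\[
b:=(\partial_y\Phi_+)(u),\qquad v:=\big(\Phi_+(u)-K\big)/W
\]
are holomorphic in $\Omega$. Let $\RR$ be the set of points of $\MM$ at which
\begin{itemize}
\item[(R1)] $W$, $b$ and $v$ have no common zero in $\Omega$;
\item[(R2)] $s$ has no zeros on $\Sb$.
\end{itemize}
Let $\RR_d$ be the open part of $\RR$ on which $s$ has winding number $-d$. There $d\ge1$, and $s$ has a
Wiener--Hopf factorization
\begin{equation}\label{eq:WH}
s=\sigma e^{\ell_-},\qquad \ell_-\in\HH_-,\qquad \sigma=\sigma_1z^{-1}+\dots+\sigma_dz^{-d},\qquad\sigma_1=H,
\end{equation}
where $z^d\sigma$ has no zeros in $\overline\D$. Set $\tau_j:=\res(z^{-j}r/\sigma)$ for $1\le j\le d$.
The following Theorem is our main result.

\begin{Theorem}\label{th:main}
\begin{itemize}
\item[(i)] The differential $dK$ is onto $\HH_+$ exactly at the points of $\RR$. This set is open and dense in $\MM$.
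\item[(ii)] On $\RR_d$ the functions $K_k$, $k\ge1$, and $\sigma_1=H,\sigma_2,\dots,\sigma_d$ have analytic Hamiltonian
vector fields and are in involution. The map $(K,\sigma):\RR_d\to\HH_+\times\C^d$ is a submersion with Lagrangian fibers.
\item[(iii)] Near any point of $\RR_d$ the quadrature \eqref{eq:theta} defines an analytic map $\theta$ into $\HH_-$ such
that $(K,\sigma,\theta,\tau)$ is a bianalytic map onto an open subset of $\HH_+\times\C^d\times\HH_-\times\C^d$ and
\begin{equation}\label{eq:darboux}
\omega=\res(dK\wedge d\theta)+\sum_{j=1}^dd\sigma_j\wedge d\tau_j.
\end{equation}
In these coordinates the flow of $K_k$ is $\theta\mapsto\theta+tz^{-k}$, the flow of $\sigma_j$ is
$\tau_j\mapsto\tau_j+t$, and the remaining coordinates do not move.
\end{itemize}
\end{Theorem}

\noindent In particular, on $\RR_d$ there are $d-1$ canonically conjugate pairs $(\sigma_j,\tau_j)$, $2\le j\le d$,
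of {\em hidden integrals}, each of which commutes with $H$ and with all $K_k$.

\medskip

\noindent{\em Completeness of the original integrals.}
We say that the family $(H,K)$ is {\em complete} at a point if the subspace $\NN:=\ker dH\cap\ker dK$ is
Lagrangian, that is, equal to its $\omega$-orthogonal complement. In finite dimensions this is Liouville's
condition on the number of independent commuting integrals. The next criterion covers all points, regular or not.

\begin{Theorem}\label{th:complete}
At a point of $\MM$ where $s\not\equiv0$, the family $(H,K)$ is complete if and only if {\rm(R1)} holds and
\begin{equation}\label{eq:outer}
|H|=\exp\int_0^1\log|s(e^{2\pi iy})|\,dy.
\end{equation}
At a point where $s\equiv0$, it is complete if and only if {\rm(R1)} holds and the Hankel operator
$\HH_-\to\HH_+$, $\eta\mapsto P_+(\gamma\eta)$, with symbol $\gamma:=(\partial_y\Phi_-)(r)/W$ is injective.
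\end{Theorem}

\noindent{\em The admissible potentials.}
Let $\OO_n$, $n\ge0$, be the set of $W\in\HH_+$ with no zeros on $\Sb$ and $n$ zeros in $\D$. These sets are the
components of the configuration space of \cite{KT1}. Let $\HH_-^{-1}$ be the space of distributions
$F=\sum_{k<0}F_kz^k$ with $\sum|F_k|^2/k^2<\infty$. It is dual to $\HH_+$ under $(F,h)\mapsto\res(Fh)$.

\begin{Theorem}\label{th:potentials}
For an analytic function $V:\OO_n\to\C$ the following are equivalent:
\begin{itemize}
\item[(a)] $\{H_0+V,I_1+U_1\}=0$ for some analytic function $U_1$ on $\OO_n$.
\item[(b)] There are analytic functions $U_k$ on $\OO_n$ such that $H_0+V$ and $I_k+U_k$, $k\ge1$, are in involution.
\item[(c)] $V=c+\res(F/W)+\res\pp(G/W)$ with $c\in\C$, $F\in\HH_-^{-1}$, and $G$ holomorphic in $\D$.
\end{itemize}
The potential determines $c$, $F$ and, if $n\ge1$, also $G$. The Hamiltonian vector field of $H_0+V$ takes values in
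$\HH_+\times\HH_-$ if and only if $F\in\HH_-$.
\end{Theorem}

\noindent So, up to constants, the natural systems are all the systems with kinetic energy $H_0$ that have integrals
of this form and a vector field in the phase space. For $n\ge1$ they form a strictly larger class than \eqref{eq:KT},
since $G$ may grow arbitrarily near $\Sb$. Our last Theorem shows that for these systems the hidden integrals do occur,
and that the coordinates of Theorem \ref{th:main} have to be local.

\begin{Theorem}\label{th:natural}
For every natural system and every $n\ge0$ we have:
\begin{itemize}
\item[(i)] $\RR_d$ meets $\OO_n\times\HH_-$ for every $d\ge1$.
\item[(ii)] Any two analytic functions on $\OO_n\times\HH_-$ that have analytic Hamiltonian vector fields and commute with
$H$ and all $K_k$ commute with each other.
\item[(iii)] A trajectory of $H$ with $K\ne0$ cannot be defined and bounded for all $t\ge0$, and it cannot be defined for all
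$t\in\C$.
\end{itemize}
\end{Theorem}

\noindent We do not decide whether an unbounded trajectory with $K\neq 0$ can exist for all real $t\ge0$.

\medskip

Let us comment on earlier work. The part of \eqref{eq:def} attached to the zeros of $W$ is classical. The triple $(W,u,v)$
is the Jacobi--Mumford description of a divisor \cite{Mumford}, and Vanhaecke \cite{Vanhaecke} obtained integrable systems by
reducing a polynomial $\Phi(z,u(z))$ modulo a polynomial $W$. For Darboux coordinates and Abel integrals in this setting see
\cite{AHH}. The finite dimensional counterparts of \eqref{eq:KT} are St\"ackel systems, whose potentials, independence and
separation of variables are described by Bolsinov, Konyaev and Matveev \cite[\S1.3--1.4]{BKM}. What we add is the part
attached to the circle. It carries all but finitely many degrees of freedom and is the source of the hidden integrals.

In a sequel \cite{KT2}, Konyaev and Topalov construct further metrics with commuting integrals from the Hankel operator and a field
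of Nijenhuis operators. We know that paper only from its abstract and parts of its introduction, which announce involutivity.
Metrics built from the Hankel operator and entire functions of the geodesic operator of \cite{KT1} belong to our class
(Example \ref{ex:weights}), and we claim no priority for Theorem \ref{th:involutivity} in their case. Liouville--Arnold
integrability in infinite dimensions is studied in \cite{BMP} in terms of Lagrangian tori. By Theorem \ref{th:natural}~(iii),
natural systems have no bounded invariant tori outside the level $K=0$. The construction of smooth functions in a model space in
Section \ref{sec:complete} follows ideas of Dyakonov and Khavinson \cite{DK,Dyakonov}. Our proofs do not rely on the results of these papers.

\section{Separated variables}\label{sec:variables}
In this Section we split the tangent space into a finite dimensional part and a part attached to the circle, and we show that
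$\omega$ and $dK$ respect this splitting.

A function in $\HH^1$ without zeros on $\Sb$ is invertible in $\HH^1$. If its winding number is zero, it has a logarithm in $\HH^1$,
which locally depends on it analytically. In particular, the elements of $\OO_n$ are the functions $W=Be^\rho$ with $\rho\in\HH_+$
and $B=\prod_{i=1}^n(z-z_i)$, $z_i\in\D$, so $\OO_n$ is connected. We constantly use that $\HH_-\HH_-\subseteq z^{-1}\HH_-$ and that
$\res$ vanishes on $\HH_+$ and on $z^{-1}\HH_-$. Hence
\[
\res(gh)=\res(gP_\mp h)\quad\text{for}\quad g\in\HH_\pm,\ h\in\HH^1.
\]

Fix a point of $\MM$ with $W\in\OO_n$ and consider the $n$-dimensional algebra $Q:=\HH_+/W\HH_+\cong\C[z]/(B)$. Every function $h$
holomorphic near the zeros of $W$ has a class $[h]\in Q$, and $\pp(h/W)$ depends only on $[h]$. The function $W\pp(h/W)$ lies in $\HH_+$
and represents $[h]$. If $h\in\HH_+$ then $\pp(h/W)=P_-(h/W)$. The symmetric form
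\[
(g,h)_W:=\res\pp(gh/W)
\]
is nondegenerate on $Q$. For a tangent vector $Y=(\delta W,\delta\phi)$ we denote the derivatives along $Y$ by $\delta u$, $\delta r$,
$\delta K$, and so on, and we set $\delta\rho:=P_+(\delta W/W)$. For a second vector $Y'$ we use $\delta'$.

\begin{Lemma}\label{lem:split}
\begin{itemize}
\item[(i)] The map $h\mapsto([h],P_+(h/W))$ is an isomorphism $\HH_+\to Q\times\HH_+$.
\item[(ii)] The map $Y\mapsto([\delta W],[\delta u];\delta\rho,\delta r)$ is an isomorphism
$\HH_+\times\HH_-\to Q^2\times\HH_+\times\HH_-$.
\item[(iii)] We have $\omega=\res(du\wedge dW/W)+\res(dr\wedge dW/W)$, that is,
\begin{equation}\label{eq:omega}
\omega(Y,Y')=(\delta u,\delta'W)_W-(\delta'u,\delta W)_W+\res(\delta r\,\delta'\rho-\delta'r\,\delta\rho).
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Item (i) follows from $h=W\big(\pp(h/W)+P_+(h/W)\big)$. We have
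\begin{equation}\label{eq:dphi}
\delta\phi=(\delta u+\delta r-\phi\,\delta W)/W.
\end{equation}
Applying $P_-$, we recover $Y$ from its image by
\begin{equation}\label{eq:inverse}
\delta W=W\big(\pp(\delta W/W)+\delta\rho\big),\qquad
\delta\phi=\pp(\delta u/W)+P_-\big((\delta r-\phi\,\delta W)/W\big).
\end{equation}
Conversely, if $Y$ is defined by \eqref{eq:inverse} from arbitrary data, then
$W\delta\phi+\phi\,\delta W\in\delta r+W\pp(\delta u/W)+W\HH_+$, so $Y$ has these data as its image. This proves (ii).
Item (iii) follows by inserting \eqref{eq:dphi} in the definition of $\omega$.
\end{proof}

\noindent The case $\delta W=0$ shows that for fixed $W$ the data $([u],r)\in Q\times\HH_-$ can be prescribed freely, and that they
determine $\phi=\pp(u/W)+P_-(r/W)$. Recall that $\gamma=(\partial_y\Phi_-)(r)/W\in\HH^1$.

\begin{Lemma}\label{lem:dK}
The maps $s:\MM\to\HH_-$ and $K:\MM\to\HH_+$ are analytic, $v$ is holomorphic in $\Omega$, and
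\begin{equation}\label{eq:dK}
[\delta K]=[b\,\delta u-v\,\delta W],\qquad \delta K/W=\gamma\,\delta r+s\,\delta W/W+\delta s.
\end{equation}
Under the isomorphisms of Lemma \ref{lem:split}, $dK$ is the direct sum of the maps
\begin{align*}
D_1&:Q^2\to Q,& D_1([\delta W],[\delta u])&=[b\,\delta u-v\,\delta W],\\
D_2&:\HH_+\times\HH_-\to\HH_+,& D_2(\delta\rho,\delta r)&=P_+(\gamma\,\delta r+s\,\delta\rho).
\end{align*}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:dK}]
For $z\in\Sb$ we have $\pp(h/W)(z)=\frac1{2\pi i}\oint\frac{h(\zeta)\,d\zeta}{W(\zeta)(z-\zeta)}$, where the contour surrounds the zeros
of $W$ in $\Omega$ and can be chosen locally independent of $W$. Hence $s$ and $K$ are analytic. By \eqref{eq:def},
\[
K=WP_+\big(\Phi_-(r)/W\big)+W\pp\big(\Phi_+(u)/W\big).
\]
Thus $K\in\HH_+$ and $[K]=[\Phi_+(u)]$, so $v$ is holomorphic. We obtain \eqref{eq:dK} by differentiating the two relations
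\begin{equation}\label{eq:relations}
K=\Phi_+(u)-Wv\quad\text{in }\Omega,\qquad K=\Phi_-(r)+Ws\quad\text{on }\Sb.
\end{equation}
The last statement follows since $\delta s$ and $sP_-(\delta W/W)$ belong to $\HH_-$.
\end{proof}

\begin{Example}\label{ex:natural}
Consider a natural system \eqref{eq:natural}. Since $(u^2-r^2)/W=W\phi^2-2r\phi$, we have
$s=P_-(W\phi^2+F/W)+\pp(G/W)-2r\phi$. Therefore
\begin{equation}\label{eq:natural-HK}
\begin{aligned}
H&=H_0+\res(F/W)+\res\pp(G/W),\\
K&=u^2-WP_+(W\phi^2)+W\pp(G/W)-WP_+(F/W).
\end{aligned}
\end{equation}
If $G\in\HH_+$ then $W\pp(G/W)=G-WP_+(G/W)$, and we recover \eqref{eq:KT} with $f=z^2(F+G)$, up to the constant term $G$ in $K$.
\end{Example}

\begin{Example}\label{ex:weights}
Take $\kappa\in\D$ and $\Omega=\D\setminus\{\kappa\}$. The operator $Nh:=\big(h-h(\kappa)W/W(\kappa)\big)/(z-\kappa)$ on $\HH_+$ is a
normalization of the geodesic operator of \cite{KT1}. It satisfies $[Nh]=[h/(z-\kappa)]$ and
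$P_+(Nh/W)=P_+\big(h/((z-\kappa)W)\big)$. Let $\varphi\not\equiv0$ be entire and $m:=\varphi(1/(z-\kappa))\in\C+\HH_-$.
Then $[\varphi(N)h]=[mh]$ and $P_+(\varphi(N)h/W)=P_+(mh/W)$, so
\[
\res\big(\phi\,\varphi(N)u\big)=(u,mu)_W+\res(mru/W)=(u,mu)_W-\res(mr^2/W).
\]
This is the Hamiltonian \eqref{eq:def} with $\Phi_\pm=m(z)y^2$. Potentials can be added as in \eqref{eq:natural}.
\end{Example}

\section{Involutivity of the integrals}\label{sec:involutivity}
In this Section we prove Theorem \ref{th:involutivity}. The same Lemma will later give the involutivity of the hidden integrals.
For $A\in\HH_+$ and $a\in\HH^1$ such that $as\in\HH_-$, let $X(A,a)$ be the tangent vector with components
\begin{equation}\label{eq:X}
[\delta W]=[Ab],\qquad[\delta u]=[Av],\qquad\delta\rho=P_+(a\gamma),\qquad\delta r=-as.
\end{equation}

\begin{Lemma}\label{lem:X}
The vector $X=X(A,a)$ has the following properties:
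\begin{itemize}
\item[(i)] $\omega(Y,X)=\res\big((A+a)\,\delta K/W-a\,\delta s\big)$ for every tangent vector $Y$.
\item[(ii)] $dK(X)=0$ and $ds(X)=es$, where $e:=a\gamma-dW(X)/W\in\HH_-$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:X}]
By \eqref{eq:omega},
\[
\omega(Y,X)=(A,b\,\delta u-v\,\delta W)_W+\res(a\gamma\,\delta r+as\,\delta\rho).
\]
Since $as\in\HH_-$, we may replace $\delta\rho$ by $\delta W/W$, and then (i) follows from \eqref{eq:dK}.
Now take $Y=X$ in \eqref{eq:dK}. We have $e\in\HH_-$ because $\delta\rho=P_+(a\gamma)$. The first formula gives
$[\delta K]=0$, so $\delta K/W\in\HH_+$. The second gives $\delta K/W=\delta s-es\in\HH_-$. Hence both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:involutivity}]
For $c\in\HH_-$ set $K^c:=\res(cK)$, so that $K_k=K^c$ with $c=z^{-k}$. By Lemma \ref{lem:X} (i),
\[
X_{K^c}=X\big(P_+(cW),P_-(cW)\big),\qquad X_H=X(1,-1).
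\]
These fields are analytic in view of \eqref{eq:inverse}. By Lemma \ref{lem:X} (ii), each of them annihilates $K$.
It also annihilates $H=\res s$, since $es\in z^{-1}\HH_-$.
\end{proof}

\noindent In particular, along a trajectory of $H$ we have
\begin{equation}\label{eq:rs-flow}
\dot r=s,\qquad s(t)=s(0)\exp\int_0^te(t')\,dt',\qquad e(t')\in\HH_-.
\end{equation}

\section{The regular points of the momentum map}\label{sec:regular}
In this Section we prove item (i) of Theorem \ref{th:main}. We begin with a transversality statement adapted to the low regularity of $\HH^1$.

\begin{Lemma}\label{lem:sard}
Let $\epsilon\mapsto h(\epsilon)\in\HH^1$ be analytic near $0\in\C$ and assume that $\frac{dh}{d\epsilon}(0)$ has no zeros on $\Sb$.
Then $h(\epsilon)$ has no zeros on $\Sb$ for almost every small $\epsilon$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:sard}]
Write $h(\epsilon,y)=\sum_{k\ge0}h^{(k)}(y)\epsilon^k$, where $z=e^{2\pi iy}$ and $y\in[0,1]$. After division we may assume that $h^{(1)}=1$.
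Choose $\epsilon_0>0$ such that $\sum_k\|h^{(k)}\|\epsilon_0^k<\infty$ and
$|h(\epsilon,y)-h(\epsilon',y)|\ge|\epsilon-\epsilon'|/2$ for $|\epsilon|,|\epsilon'|<\epsilon_0$ and all $y$. Set
$L(y):=\int_0^y\sum_k\epsilon_0^k|\partial_yh^{(k)}|$. If $h(\epsilon,y)=h(\epsilon',y')=0$ then
\[
|\epsilon-\epsilon'|\le2|h(\epsilon',y)-h(\epsilon',y')|\le2|L(y)-L(y')|.
\]
So the exceptional values of $\epsilon$ form a Lipschitz image of a subset of $\mathbb{R}$, which has zero area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
The image of $D_1$ is the ideal of $Q$ generated by $[b]$ and $[v]$. Hence $D_1$ is onto if and only if (R1) holds.
If (R2) holds, then $D_2(P_+(h/s),0)=h$ for all $h\in\HH_+$, so $D_2$ is onto.

Assume that $D_2$ is onto and $s(z_0)=0$ for some $z_0\in\Sb$. Surjective operators form an open set. Therefore $D_2$ stays onto when
$\gamma$ and $s$ are replaced by nearby trigonometric polynomials $\gamma'$ and $s'$, and we can arrange that $s'(z_0)=0$. But
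$P_+(\gamma'\delta r+s'\delta\rho)$ differs from $s'\delta\rho$ by a trigonometric polynomial. Hence every $h$ in the image satisfies
$h(z)-h(z_0)=O(|z-z_0|)$ on $\Sb$. This fails for $h=(1-z/z_0)^{3/4}\in\HH_+$, a contradiction.
By Lemma \ref{lem:dK}, $dK$ is onto exactly on $\RR$.

Conditions (R1) and (R2) are open, so it remains to show that each of them is dense. The points $z\in\Omega$ with
$\partial_y\Phi_+(z,\cdot)\equiv0$ form a discrete set. We perturb $W$ so that its zeros $z_i$ are simple and avoid this set, and then
perturb the values $u(z_i)$ so that $b(z_i)\ne0$. This gives (R1).

For (R2), we first perturb $r$ so that $\gamma\not\equiv0$, which is possible since $\partial_y\Phi_-\not\equiv0$. Say $\gamma_l\ne0$, and
take $k\ge1$ with $j:=l+k\ge1$. Replacing $W$ by $We^{-\epsilon z^k}$ and keeping $([u],r)$, we replace $\gamma$ by
$\gamma e^{\epsilon z^k}$. The $j$-th coefficient of this function has derivative $\gamma_l$ at $\epsilon=0$. So we may assume that
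$\gamma_j\ne0$. The functions $g_1:=P_-(\gamma z^{-j})$ and $g_2:=P_-(\gamma z^{-j-1})$ satisfy $zg_2-g_1=\gamma_j$, and hence have no
common zero on $\Sb$. The values of $-g_1/g_2$ on $\{g_2\neq0\}$ lie on countably many rectifiable arcs. Thus $g_1+\lambda g_2$ has no zeros
on $\Sb$ for some $\lambda\in\C$. Now replace $r$ by $r+\epsilon(z^{-j}+\lambda z^{-j-1})$, keeping $W$ and $[u]$. By \eqref{eq:def}, the
derivative of $s$ at $\epsilon=0$ is $-(g_1+\lambda g_2)$. By Lemma \ref{lem:sard}, (R2) holds for arbitrarily small $\epsilon$.
\end{proof}

\section{The hidden integrals and the linearizing coordinates}\label{sec:darboux}
In this Section we complete the proof of Theorem \ref{th:main}. On $\RR_d$ we write $z^ds=e^\ell$ with $\ell\in\HH^1$ and set
\[
\sigma:=z^{-d}e^{P_+\ell},\qquad\ell_-:=P_-\ell.
\]
These functions do not depend on the branch of $\ell$ and are analytic on $\RR_d$. Since $e^{\pm\ell_-}\in1+\HH_-$, the nonzero function
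$\sigma=se^{-\ell_-}$ lies in $\HH_-\cap z^{-d}\HH_+$ and has the same residue as $s$. This proves \eqref{eq:WH} and $d\ge1$.
Differentiation gives
\begin{equation}\label{eq:dsigma}
\delta\sigma/\sigma=P_+(\delta s/s).
\end{equation}

\begin{Lemma}\label{lem:sigma}
On $\RR_d$ we have:
\begin{itemize}
\item[(i)] Each $\sigma_j$ has an analytic Hamiltonian vector field, and all the fields $X_{K^c}$ and $X_{\sigma_j}$ lie in the kernel of $d(K,\sigma)$.
\item[(ii)] The differential $d(K,\sigma)$ is onto $\HH_+\times\C^d$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:sigma}]
(i) Set $q_j:=P_-(z^{j-1}\sigma)$ and $g_j:=P_+(q_j/s)$. By \eqref{eq:dsigma},
\[
\delta\sigma_j=\res\big(z^{j-1}\sigma P_+(\delta s/s)\big)=\res(q_j\,\delta s/s)=\res(g_j\,\delta s).
\]
Moreover, $g_js=q_j-sP_-(q_j/s)\in\HH_-$. Hence $X_{\sigma_j}=X(g_j,-g_j)$ by Lemma \ref{lem:X} (i). By Lemma \ref{lem:X} (ii) and
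\eqref{eq:dsigma}, every vector $X(A,a)$ annihilates $K$ and $\sigma$.

(ii) We know that $dK$ is onto. Let $q$ be a linear combination of $z^{-1},\dots,z^{-d}$. Then $h:=q/\sigma\in\HH_+$ and
$hs=qe^{\ell_-}\in\HH_-$. The vector with $\delta W=-Wh$, $[\delta u]=0$ and $\delta r=0$ lies in $\ker dK$ by Lemma \ref{lem:dK}.
For this vector \eqref{eq:dK} gives $\delta s=hs$, and so $\delta\sigma=q$.
\end{proof}

We now construct $\theta$. Fix a point of $\RR_d$ and mark the quantities at this point by the superscript $0$. By (R1) there is
$\lambda\in\C$ such that $v^0+\lambda b^0\ne0$ at the zeros of $W^0$. Set
\[
\tilde u:=u+\lambda W,\qquad\tilde v:=\big(\Phi_+(\tilde u)-K\big)/W.
\]
The function $\tilde v$ is holomorphic in $\Omega$ and $[\tilde v]=[v+\lambda b]$. Choose disjoint closed disks in $\Omega$, centered at the
distinct zeros of $W^0$, on which $\tilde v^0$ does not vanish. Let $C$ be their positively oriented boundary, which is empty if $n=0$. Define
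\[
\Lambda_-(z):=\int_{r^0(z)}^{r(z)}\frac{dy}{\Phi_-(z,y)-K(z)},\quad z\in\Sb,\qquad
\Lambda_+(z):=\int_{\tilde u^0(z)}^{\tilde u(z)}\frac{dy}{\Phi_+(z,y)-K(z)},\quad z\in C,
\]
where the integrals are taken along segments. At the base point the denominators equal $-W^0s^0$ and $W^0\tilde v^0$, which do not vanish
on $\Sb$ and $C$ respectively. Hence, near the base point, $\Lambda_-$ and $\Lambda_+$ are analytic maps into $\HH^1$ and into the continuous
functions on $C$. We set
\begin{equation}\label{eq:theta}
\theta(z):=(P_-\Lambda_-)(z)+\frac1{2\pi i}\oint_C\frac{\Lambda_+(\zeta)}{z-\zeta}\,d\zeta,\qquad z\in\Sb.
\end{equation}
Then $\theta\in\HH_-$, and
\begin{equation}\label{eq:theta-pairing}
\res(h\theta)=\res(h\Lambda_-)+\frac1{2\pi i}\oint_Ch\Lambda_+\,dz,\qquad h\in\HH_+.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main} (ii) and (iii)]
We compute the two terms of $\omega$ in Lemma \ref{lem:split} (iii). All wedge products are taken for a fixed value of $z$.
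On $\Sb$ we have $Ws=K-\Phi_-(r)$, and $d\Lambda_-$ equals $-dr/(Ws)$ plus a multiple of $dK$. Hence
\[
dr\wedge\frac{dW}W=\frac{dr\wedge dK}{Ws}-dr\wedge\frac{ds}s=dK\wedge d\Lambda_-+\frac{ds}s\wedge dr.
\]
Since $dr$ takes values in $\HH_-$, it follows from \eqref{eq:dsigma} that
\[
\res\Big(\frac{ds}s\wedge dr\Big)=\res\Big(\frac{d\sigma}\sigma\wedge dr\Big)=\res\big(d\sigma\wedge d(r/\sigma)\big)
=\sum_{j=1}^dd\sigma_j\wedge d\tau_j.
\]
On $C$ we have $W\tilde v=\Phi_+(\tilde u)-K$, and in the same way
\[
du\wedge\frac{dW}W=d\tilde u\wedge\frac{dW}W=dK\wedge d\Lambda_+-d\tilde u\wedge\frac{d\tilde v}{\tilde v}.
\]
Near the base point all zeros of $W$ lie inside $C$, so $\res(du\wedge dW/W)$ is the integral of this expression over $C$, divided by
$2\pi i$. The last term is holomorphic inside $C$ and does not contribute. Adding the two terms of $\omega$ and using
\eqref{eq:theta-pairing}, we obtain \eqref{eq:darboux}.

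Set $\Psi:=(K,\sigma,\theta,\tau)$. Since $\omega$ is weakly nondegenerate, \eqref{eq:darboux} shows that $d\Psi$ is injective.
For $c\in\HH_-$ and $t\in\C^d$ consider $X:=X_{K^c}+\sum_jt_jX_{\sigma_j}$. By Lemma \ref{lem:sigma} (i) and \eqref{eq:darboux},
for every $Y$,
\[
\res(c\,\delta K)+\sum_jt_j\,\delta\sigma_j=\omega(Y,X)=\res\big(d\theta(X)\,\delta K\big)+\sum_jd\tau_j(X)\,\delta\sigma_j.
\]
By Lemma \ref{lem:sigma} (ii), $\delta K$ and $\delta\sigma$ are arbitrary. Therefore $d\Psi(X)=(0,0,c,t)$. Together with
Lemma \ref{lem:sigma} (ii), this shows that $d\Psi$ is onto. The inverse function theorem now gives (iii), including the description of
the flows. Item (ii) follows from Lemma \ref{lem:sigma} and \eqref{eq:darboux}.
\end{proof}

\begin{Remark}
Assume that the zeros $z_i$ of $W$ are simple and $b(z_i)\ne0$. On a level set of $K$ the differential of the second term in \eqref{eq:theta} is
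then $\sum_idz_i/\big(b(z_i)(z_i-z)\big)$. So this term is the classical Abel sum on the curve $\Phi_+(z,y)=K(z)$, and $P_-\Lambda_-$ is its
continuous counterpart on the circle.
\end{Remark}

\section{Completeness of the integrals}\label{sec:complete}
In this Section we prove Theorem \ref{th:complete}. We use the following classical facts (see \cite[Ch.\ 2 and 7]{Duren}). A nonzero
function $S$ in the Hardy class $H^2$ has integrable $\log|S|$ on $\Sb$ and is a product of an inner and an outer function. It is outer if and
only if $\log|S(0)|$ equals the mean of $\log|S|$ over $\Sb$. By Beurling's theorem, this holds if and only if the products $qS$ with polynomials
$q$ are dense in $H^2$. We also need the next Lemma, whose proof is given in the Appendix.

\begin{Lemma}\label{lem:inner}
If $S=\Theta S_0\in\HH_+$ with $\Theta$ inner and $S_0$ outer, then $S_0\in\HH_+$ and $\Theta\overline{S_0}\in\HH^1$.
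\end{Lemma}

\begin{proof}[Proof of Theorem \ref{th:complete}]
The space $\NN$ is the $\omega$-orthogonal complement of the vectors $X_H$ and $X_{K_k}$, and it contains them. Hence it contains its own
complement, and it is Lagrangian if and only if $\omega$ vanishes on it. If $\delta K=0$, then \eqref{eq:dK} gives
$\delta H=-\res(\gamma\,\delta r+s\,\delta\rho)$. Thus, by Lemma \ref{lem:dK},
\[
\NN=\ker D_1\oplus\NN_2,\qquad\NN_2:=\big\{(\delta\rho,\delta r)\in\HH_+\times\HH_-\,\big|\,\gamma\,\delta r+s\,\delta\rho\in z^{-1}\HH_-\big\},
\]
and the two summands are $\omega$-orthogonal by \eqref{eq:omega}. In the $2n$-dimensional symplectic space $Q^2$, the kernel of $D_1$ is the
complement of the vectors $([Ab],[Av])$, and it contains them. So it is isotropic if and only if it has dimension $n$, that is, if and only if
(R1) holds. It remains to decide when $\NN_2$ is isotropic.

Let $s\equiv0$. Then $\NN_2=\HH_+\times\{\eta\in\HH_-\,|\,\gamma\eta\in z^{-1}\HH_-\}$, which is isotropic if and only if the second factor is
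zero. This factor is contained in the kernel of the Hankel operator, and it contains $\eta/z$ for every $\eta$ in that kernel. This proves the
second statement of the Theorem.

Let $s\not\equiv0$ and define $S\in\HH_+$ by $\overline S=zs$ on $\Sb$. Since $|S(0)|=|H|$, condition \eqref{eq:outer} means that $S$ is outer.
Assume that it is. For two vectors in $\NN_2$ set $\Xi:=\delta r\,\delta'\rho-\delta'r\,\delta\rho$. Then
\[
s\,\Xi=\delta r\,(\gamma\,\delta'r+s\,\delta'\rho)-\delta'r\,(\gamma\,\delta r+s\,\delta\rho)\in z^{-2}\HH_-.
\]
Hence $\res(\overline{qS}\,\Xi)=0$ for every polynomial $q$. Letting $qS\to1$ in $L^2$, we obtain $\res\Xi=0$. So $\NN_2$ is isotropic.

Now assume that $S=\Theta S_0$ with $S_0$ outer and $\Theta$ inner and not constant. For a polynomial $q$ set
\[
k_q:=\bar z\,\Theta\,\overline{qS_0},\qquad h_q:=P_+k_q.
\]
By Lemma \ref{lem:inner}, $k_q\in\HH^1$ and
\begin{equation}\label{eq:hq}
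zs\,h_q=\bar z\,\overline{qS_0^2}-zs\,P_-k_q\in\HH_-.
\end{equation}
Thus $Y_q:=(h_q,0)\in\NN_2$. If all $h_q$ were zero, then letting $qS_0\to1$ in $L^2$ we would get $P_+(\bar z\Theta)=0$, and $\Theta$ would be
constant. So we can choose $q_0$ with $h:=h_{q_0}\ne0$. By \eqref{eq:hq}, $zsh\in\HH_-$. The vector $Y:=\big(-P_+(zh\gamma),\,zsh\big)$ lies in
$\NN_2$, because
\[
\gamma\,zsh-sP_+(zh\gamma)=sP_-(zh\gamma)\in z^{-1}\HH_-.
\]
Finally,
\[
\omega(Y,Y_q)=\res(zsh\,h_q)=\res(zsh\,k_q)=\res\big(\bar z\,h\,\overline{qS_0^2}\big)=(h,qS_0^2)_{L^2}.
\]
Since $S_0^2$ is outer and $h\ne0$, this is nonzero for some $q$. Hence $\NN_2$ is not isotropic.
\end{proof}

\section{Classification of the potentials}\label{sec:potentials}
In this Section we prove Theorem \ref{th:potentials}. The gradient of a potential may be a distribution. However, every function $\FF$ that
occurs below has a $\phi$-gradient $\FF_\phi\in\HH_+$, and the bracket is $\{\FF,\GG\}=d_W\GG(\FF_\phi)-d_W\FF(\GG_\phi)$.
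The first step is a linear differential equation for $V$.

\begin{Lemma}\label{lem:PDE}
If $V$ satisfies condition {\rm(a)} of Theorem \ref{th:potentials}, then at every $W\in\OO_n$
\begin{equation}\label{eq:PDE}
d^2V(Wg,h)+2\,dV(gh)=0,\qquad g,h\in\HH_+.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:PDE}]
Set $A_gh:=\big(h(0)g-g(0)h\big)/z$. From $I_1=u(0)^2-W(0)\res(W\phi^2/z)$ we obtain $(I_1)_\phi=2A_Wu$, while $(H_0)_\phi=2u$.
As $\{H_0,I_1\}=0$, condition (a) reads $dU_1(u)=dV(A_Wu)$. If $W$ is a polynomial of degree $N$, then $u=P_+(W\phi)$ runs over all
polynomials of degree less than $N$. Polynomials of degree larger than any given number are dense in $\OO_n$. Hence $dU_1(h)=dV(A_Wh)$ for all
$W\in\OO_n$ and all polynomials $h$, and so for all $h\in\HH_+$. The symmetry of $d^2U_1$ and the identity $A_gh=-A_hg$ now give
\[
d^2V(g,A_Wh)-d^2V(h,A_Wg)+2\,dV(A_gh)=0.
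\]
We apply this to the pairs $(zg,zh)$ and $(W,zh)$. Since $A_W(zh)=-W(0)h$, $A_WW=0$ and $A_{zg}(zh)=0$, we obtain
\[
d^2V(zg,h)=d^2V(g,zh),\qquad d^2V(W,h)+2\,dV(h)=0
\]
when $W(0)\ne0$, and then for all $W$ by continuity. By the first identity and the density of polynomials, $d^2V(g,h)$ depends only on the
product $gh$. The second identity then gives \eqref{eq:PDE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:potentials}]
Clearly (b) implies (a). Assume (c). In accordance with \eqref{eq:natural-HK}, set
\[
U_k:=\res\big(z^{-k}W\pp(G/W)\big)-\res\big(F\,P_-(z^{-k}W)/W\big).
\]
For $F\in\HH_-$, (b) follows from Theorem \ref{th:involutivity}. At a fixed point the brackets in (b) are continuous affine functions of
$F\in\HH_-^{-1}$, and $\HH_-$ is dense in $\HH_-^{-1}$. This proves (b) in general.

Assume (a). Write $W=B/E$ with $B=\prod_i(z-z_i)$, $Z=(z_1,\dots,z_n)\in\D^n$, and $E\in\OO_0$. The second derivative of $V(B/E)$ with
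respect to $E$, in the directions $Eg$ and $Eh$, equals $d^2V(Wg,Wh)+2\,dV(Wgh)$. It vanishes by \eqref{eq:PDE}. Since $\OO_0$ is connected,
\[
V(B/E)=c(Z)+L_Z(E),\qquad L_Z(Eg)=-dV(Wg),
\]
where $c(Z)\in\C$ and the bounded functional $L_Z$ on $\HH_+$ are analytic and symmetric in $Z$. Let $\partial_i$ be the derivative in $z_i$
and set $W_i:=W/(z-z_i)=-\partial_iW$. Differentiating the last formula and using \eqref{eq:PDE}, we obtain
\[
(\partial_iL_Z)(Eg)=d^2V(Wg,W_i)+dV(W_ig)=-dV(W_ig).
\]
For $g=1$ the right side is $\partial_i\big(V(B/E)\big)$, so $\partial_ic=0$ and $c$ is constant. For $g=(z-z_i)h/E$ the right side is
$L_Z(h)$. This means that
\begin{equation}\label{eq:L}
L_Z\big((z-z_i)h\big)\ \text{is independent of }z_i\text{ for every }h\in\HH_+.
\end{equation}
In particular, $h\mapsto L_Z(Bh)$ is independent of $Z$, and hence equals $\res(Fh)$ for some $F\in\HH_-^{-1}$. The functional
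$L'_Z(h):=L_Z(h)-\res(Fh/B)$ also satisfies \eqref{eq:L}, and it vanishes on $B\HH_+$. If $n=0$ we are done. If $n\ge1$, then by
\eqref{eq:L} the number $L'_Z\big(B/(z-z_i)\big)$ depends only on $z_i$. By symmetry it equals $G(z_i)$ for a single holomorphic function $G$ on
$\D$. When the $z_i$ are distinct, Lagrange interpolation gives
\[
L'_Z(E)=\sum_i\frac{G(z_i)E(z_i)}{B'(z_i)}=\res\pp(G/W).
\]
This proves (c) on a dense set, and hence everywhere. Applied to a potential of the form (c), this construction returns $c$, $F$ and, for
$n\ge1$, $G$. So these data are unique.

Finally, $dV(\delta W)=-\res\big((F/W^2+\pp(G/W^2))\,\delta W\big)$. Hence the gradient of $V$ lies in $\HH_-$ if $F$ does. Conversely,
$dV(W^2h)=-\res(Fh)$ for $h\in\HH_+$. So if the gradient is $q\in\HH_-$, then $F=-P_-(W^2q)\in\HH_-$.
\end{proof}

\section{Natural systems}\label{sec:natural}
In this Section we prove Theorem \ref{th:natural}.

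\begin{proof}[Proof of Theorem \ref{th:natural}]
(i) Choose $k\ge1$ with $N:=n+2k\ge d$, and a polynomial $q$ such that $e^q=(1-2z)^{N-d}+O(z^N)$ at $z=0$. Consider the point with
$W=z^ne^{-q}$, $[u]=0$ and $r=\lambda z^{-k}$. By \eqref{eq:def},
\[
s=\pp(G/W)+P_-(F/W)-\lambda^2z^{-N}(1-2z)^{N-d}.
\]
For large $\lambda$ this function has no zeros on $\Sb$ and has winding number $-d$. These properties are open and $\RR$ is dense, so (i) follows.

(ii) The Hamiltonian vector fields of the two functions take values in $\NN$. On $\RR_1$ the space $\NN$ is Lagrangian by
Theorem \ref{th:main} (ii). By (i), the bracket of the two functions therefore vanishes on a nonempty open set. It is analytic and
$\OO_n\times\HH_-$ is connected, so it vanishes identically.

(iii) We have
\begin{equation}\label{eq:Picard}
K+F-r^2=Ws.
\end{equation}
If $s\equiv0$ then $K\in\HH_+\cap\HH_-=\{0\}$. So $s\not\equiv0$ on our trajectory. Let $j$ be the least index with $s_{-j}\ne0$ at $t=0$.
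By \eqref{eq:rs-flow}, $s_{-j}$ is constant along the trajectory, and $r_{-j}(t)=r_{-j}(0)+ts_{-j}$. This is unbounded for $t\ge0$.

Suppose that the trajectory is defined for all $t\in\C$. The function $K+F$ does not depend on $t$. It is not identically zero, since
$K=P_+(K+F)\neq0$, so it has no zeros on some arc. Since $s(0)\ne0$ almost everywhere on $\Sb$, we can choose $z_0$ in this arc where $s(0)$
does not vanish. By \eqref{eq:rs-flow}, $s(t)$ does not vanish at $z_0$ for any $t$. By \eqref{eq:Picard}, the entire function
$t\mapsto r(t)(z_0)$ omits the two distinct values $\pm\sqrt{K(z_0)+F(z_0)}$. By Picard's theorem it is constant, which contradicts $\dot r=s$.
\end{proof}

\appendix
\section{Appendix}
The first statement of Lemma \ref{lem:inner} is a known division property of smooth analytic functions (see \cite{Dyakonov}). We include a short
proof of both statements.

\begin{proof}[Proof of Lemma \ref{lem:inner}]
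Let $Th:=P_+(\bar zh)$ be the backward shift on $H^2$. Since $S_0=\overline\Theta S$, we have $T^kS_0=P_+(\overline\Theta\,T^kS)$, and hence
$\|T^kS_0\|_{L^2}\le\|T^kS\|_{L^2}$. The identity
\[
\sum_{j\ge1}j^2|h_j|^2=\sum_{k\ge1}(2k-1)\|T^kh\|_{L^2}^2
\]
then shows that $S_0\in\HH_+$. Set $\Delta h(z):=h(e^{i\epsilon}z)-h(z)$. Since $|\Theta|=1$ almost everywhere, the product rule for $\Delta$ gives
$|S_0|\,|\Delta\Theta|\le|\Delta S|+|\Delta S_0|$, and therefore
\[
|\Delta(\Theta\overline{S_0})|\le|\Delta S_0|+|S_0|\,|\Delta\Theta|\le|\Delta S|+2|\Delta S_0|.
\]
Thus $\|\Delta(\Theta\overline{S_0})\|_{L^2}=O(|\epsilon|)$, which implies that $\Theta\overline{S_0}\in\HH^1$.
\end{proof}

\end{document}
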